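# The minimax error for the mean of a heavy-tailed random matrix, and a median trick in the operator norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that all we know about a random Hermitian $d\times d$ matrix $Y$ is the variance bound $\|\mathbb E(Y-\mathbb EY)^2\|\le\sigma^2$. How accurately can $\mathbb EY$ be estimated in the operator norm from $n$ observations, with confidence $1-\delta$? We show that the answer is
$$\sigma\sqrt{(2d/\delta)^{2/n}-1}.$$
An explicit estimator attains this error for all $n$, $d$ and $\delta$. For even $n$, no estimator improves on it by more than a factor that tends to one as $n$ and $d/\delta$ grow, at arbitrary relative rates. Diagonal matrices are least favorable, so noncommutativity costs nothing. The estimator is read off the Riemannian geometric mean of $2d\times 2d$ moment matrices.

A bounded version of the construction gives a median trick that needs no moments. If a random matrix approximates $M$ on each fixed vector with a fixed probability above $1/2$, then $O(\log(d/\delta))$ independent copies determine $M$ in the operator norm. As consequences we obtain a tuning-free estimator that tolerates outliers, and deviation bounds governed by the weak variance.

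*MSC:* 60B20, 62G35, 15A45. *Keywords:* random matrix, heavy tails, minimax estimation, Karcher mean, median trick.

## 1. Introduction

Let $Y_1,\dots,Y_n$ be independent Hermitian $d\times d$ random matrices with square-integrable entries, and set
$$M=\frac1n\sum_{j=1}^n\mathbb EY_j,\qquad V=\frac1n\sum_{j=1}^n\mathbb E(Y_j-M)^2. \tag{1.1}$$
We want to estimate $M$ in the operator norm with high confidence, assuming only a bound on $\|V\|$. Covariance estimation, matrix completion and the aggregation of randomized linear-algebra computations all lead to this problem.

For diagonal matrices, the problem is solved by a scalar estimator in each coordinate and a union bound. The sample size then needs to exceed only $\log d$. For general matrices there are no preferred coordinates, and a union bound over directions costs $d$. It is therefore natural to ask whether noncommuting observations are harder to average than commuting ones. We show that they are not, either in the required sample size or in the constant.

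We also treat a version of the question without moments. A randomized algorithm often comes with a guarantee for each fixed input vector, while every one of its realizations is inaccurate on some vectors. We show that logarithmically many realizations can be combined into a matrix that is accurate on all vectors.

### 1.1. Overview of the previous work

For real observations, the median of means [2, 13, 26] has sub-Gaussian deviations under a variance bound alone. Catoni [6] obtained the sharp constant when $\log(1/\delta)\ll n$, and Lee and Valiant [14] did so without knowledge of the variance. Devroye, Lerasle, Lugosi and Oliveira [8] established the basic limitations. Recently van Parys and Zwart [29] determined the exact large deviation exponent: the best worst-case probability of an error $r$ is $(1+r^2/\sigma^2)^{-n/2}$ on the exponential scale. Our upper bound for $d=1$ recovers theirs with a different estimator.

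The matrix problem was introduced by Minsker [22], who combined Catoni's truncation with Lieb's concavity theorem. His basic estimator has error $\|\mathbb EY^2\|^{1/2}\sqrt{2t/n}$ with probability $1-2de^{-t}$. This bound involves the uncentered second moment, which can be arbitrarily larger than the variance. His M-estimator achieves the centered variance up to a constant when $n\gtrsim d^2$. Minsker and Wei [23] proved the bound $23\sigma\sqrt{t/n}$ under the condition $n\ge104\,t\operatorname{tr}V/\|V\|$, which can still require $n\gtrsim d\log d$. Our bound has no sample size condition.

Medians in Banach spaces [11, 20] boost the confidence of estimators that are already accurate in the target norm. For this reason they do not give the bounds above, and [23] raises the question of whether the median of means can do so. Section 5 answers it affirmatively.

Minsker [22, Section 3.1] also asked whether the confidence term can depend on the weak variance. For covariance matrices this was achieved in [1, 19, 27]. For general norms, Lugosi and Mendelson [18] obtained such a term together with a Rademacher average, which under heavy tails is not bounded by a multiple of $\sigma\sqrt{\log d/n}$. Section 6 derives a weak-variance bound for arbitrary matrices from our variance bounds.

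Our tools come from the theory of matrix means [4, 7, 24, 28, 31]. The deterministic inequalities in Lemmas 3.1 and 3.3 are variants of results of Yamazaki [33], Lim and Pálfia [17], and Hiai and Petz [10]; we include short proofs. Concentration of barycenters in the Riemannian distance is studied in [5], and the hyperbolic geometry of Cauchy-type location estimators in [30]. To our knowledge, the use of matrix means to estimate an ordinary expectation in the operator norm is new.

### 1.2. Organization of the paper

Section 2 collects notation and known facts. Section 3 contains the estimator, the upper and lower bounds, and the median trick. Section 4 gives two examples. Sections 5 and 6 treat unknown scale and the weak variance. Two proofs are placed in the appendix.

## 2. Preliminaries

### 2.1. Definitions and notation

We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_{\mathrm F}$ for the Frobenius norm and $\|\cdot\|_2$ for the Euclidean norm. Inner products are linear in the second argument. The semidefinite order is denoted by $\preceq$. A scalar added to or compared with a matrix stands for that multiple of the identity.

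Functions of Hermitian matrices are defined spectrally. The eigenvalues of a Hermitian $A$ are $\lambda_1(A)\ge\lambda_2(A)\ge\dots$, and $\mathcal N(A)$ is the number of nonnegative ones. The letter $C$ denotes absolute constants.

### 2.2. Tools from linear algebra

We use two increasing functions on $(0,\infty)$:
$$g_0(x)=\log x=\int_0^\infty\Big(\frac1{1+\tau}-\frac1{x+\tau}\Big)d\tau,\qquad g_1(x)=\frac{x-1}{x+1}=1-\frac2{x+1}. \tag{2.1}$$
Both satisfy $g(1/x)=-g(x)$.

**Fact 2.1** (see [28]). Let $g\in\{g_0,g_1\}$ and $P_1,\dots,P_n\succ0$. The equation
$$\sum_{j=1}^n g\big(\Lambda^{-1/2}P_j\Lambda^{-1/2}\big)=0 \tag{2.2}$$
has exactly one solution $\Lambda\succ0$.

We call $\Lambda$ the *$g$-mean* of $P_1,\dots,P_n$. The $g_0$-mean is the Karcher, or Riemannian geometric, mean [4, 24]. The $g_1$-mean is the log-determinant mean [7, 31]. By uniqueness, both commute with inversion and with unitary conjugation.

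**Fact 2.2** (Lieb [16], Tropp [32]). Let $Z_1,\dots,Z_n\succ0$ be independent integrable random matrices, and let $\bar Z=\frac1n\sum_j\mathbb EZ_j$. Then
$$\mathbb E\operatorname{tr}\exp\Big(\sum_j\log Z_j\Big)\le\operatorname{tr}\exp\Big(\sum_j\log\mathbb EZ_j\Big)\le\operatorname{tr}\bar Z^{\,n}.$$
The second inequality follows from operator concavity of the logarithm.

**Fact 2.3** (see [3]). Let $\wedge^l$ denote the $l$-th antisymmetric tensor power. It preserves products and adjoints. For $X\succ0$ we have $\log\wedge^lX=(\log X)^{[l]}$, where $H\mapsto H^{[l]}$ is linear and $\lambda_1(H^{[l]})=\lambda_1(H)+\dots+\lambda_l(H)$.

**Fact 2.4** (see [3]). If two nonincreasing sequences satisfy $\sum_{i\le l}a_i\le\sum_{i\le l}b_i$ for every $l$, then $\sum_if(a_i)\le\sum_if(b_i)$ for every increasing convex $f$.

## 3. Main results

The geometric mean $G$ of $n$ independent positive random variables with mean one satisfies $\mathbb EG^n=1$. Markov's inequality therefore gives it exponentially small upper tails, with no further assumptions.

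To use this for estimating a mean, we apply it to quadratic functions of the observations. These are linear functions of a moment matrix, so we average moment matrices geometrically. For $\beta>0$ and Hermitian $Y$, put
$$P_\beta(Y)=\frac1\beta\begin{pmatrix}Y^2+\beta^2&Y\\ Y&I\end{pmatrix}\succ0.$$

**Definition 3.1.** Let $\Lambda=\begin{pmatrix}\Lambda_{11}&\Lambda_{12}\\ \Lambda_{21}&\Lambda_{22}\end{pmatrix}$ be the $g$-mean of $P_\beta(Y_1),\dots,P_\beta(Y_n)$. Our estimator is
$$\Lambda_{12}\Lambda_{22}^{-1}.$$
We denote it by $\widehat M_\beta$ when $g=g_0$ and by $\widetilde M_\beta$ when $g=g_1$.

Geometrically, $\widehat M_\beta$ is the real part of the barycenter of the points $Y_j+i\beta$ in the Hermitian analogue of Siegel's upper half-space. For $d=1$ this space is the hyperbolic plane.

**Theorem** (informal).

1. If $\|V\|\le\sigma^2$, then for all $n$, $d$, $r$ and a suitable $\beta$,
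$$\Pr\big(\|\widehat M_\beta-M\|\ge r\big)\le2d\,(1+r^2/\sigma^2)^{-n/2}.$$
2. No estimator does better, except in lower-order factors, even for diagonal matrices.
3. If $\Pr(\|(Y_j-M)v\|_2\le\rho)\ge2/3$ for every $j$ and every unit vector $v$, then $\|\widetilde M_\rho-M\|\le12\rho$ with probability at least $1-de^{-n/72}$.

### 3.1. Bounds for the moments of the geometric mean

The first lemma controls the solution of (2.2) by evaluating a single sum at a point of our choice. It takes the place of the uniform convergence arguments that are responsible for dimensional restrictions on $n$.

**Lemma 3.1.** Let $g\in\{g_0,g_1\}$, let $\Lambda$ be the $g$-mean of $P_1,\dots,P_n$, and let $W$ have full column rank. Then
$$\sum_jg(W^*P_jW)\preceq0\quad\Longrightarrow\quad W^*\Lambda W\preceq I.$$

*Proof.* Let $\lambda=\lambda_1(W^*\Lambda W)$, with unit eigenvector $v$, and suppose that $\lambda>1$. Set $U=\lambda^{-1/2}\Lambda^{1/2}W$. Then $\|U\|\le1$ and $U^*Uv=v$. For $X\succ0$ and $\tau\ge0$,
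$$\begin{aligned}\langle v,(U^*XU+\tau)^{-1}v\rangle&=\sup_w\big\{2\operatorname{Re}\langle v,w\rangle-\langle Uw,XUw\rangle-\tau\|w\|_2^2\big\}\\&\le\sup_w\big\{2\operatorname{Re}\langle Uv,Uw\rangle-\langle Uw,(X+\tau)Uw\rangle\big\}\\&\le\langle Uv,(X+\tau)^{-1}Uv\rangle.\end{aligned}$$
Since $\|Uv\|_2=1$, the representations (2.1) give
$$\langle Uv,g(X)Uv\rangle\le\langle v,g(U^*XU)v\rangle,$$
which is a form of Hansen's inequality [9]. Apply it to $X_j=\Lambda^{-1/2}P_j\Lambda^{-1/2}$, for which $U^*X_jU=W^*P_jW/\lambda$. By (2.2) and strict monotonicity of $g$,
$$0=\sum_j\langle Uv,g(X_j)Uv\rangle\le\sum_j\langle v,g(W^*P_jW/\lambda)v\rangle<\sum_j\langle v,g(W^*P_jW)v\rangle\le0.$$
This is a contradiction. ∎

An upper bound on $\Lambda$ would not ordinarily locate its off-diagonal block. Here it does, because the moment matrices have a symplectic symmetry that the mean inherits. For Hermitian $N$, let $W_N=\begin{pmatrix}I\\-N\end{pmatrix}$. Direct multiplication gives
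$$W_N^*P_\beta(Y)W_N=\frac{(Y-N)^2+\beta^2}{\beta}. \tag{3.1}$$

**Lemma 3.2.** For either choice of $g$, the matrix $H=\Lambda_{12}\Lambda_{22}^{-1}$ of Definition 3.1 is Hermitian. For every Hermitian $N$,
$$\pm2(H-N)\preceq W_N^*\Lambda W_N. \tag{3.2}$$

*Proof.* Let $J=\begin{pmatrix}0&I\\-I&0\end{pmatrix}$. One checks that $P_\beta(Y)^{-1}=JP_\beta(Y)J^*$. The $g$-mean commutes with inversion and with conjugation by $J$, so
$$\Lambda^{-1}=J\Lambda J^*=\begin{pmatrix}\Lambda_{22}&-\Lambda_{21}\\-\Lambda_{12}&\Lambda_{11}\end{pmatrix}.$$
The first block column of $\Lambda\Lambda^{-1}=I$ reads
$$\Lambda_{11}\Lambda_{22}-\Lambda_{12}^2=I,\qquad\Lambda_{21}\Lambda_{22}=\Lambda_{22}\Lambda_{12}.$$
The second identity says that $H=H^*$. With $S=\Lambda_{22}^{-1}\succ0$, we have $\Lambda_{12}=HS^{-1}$, and the first identity gives $\Lambda_{11}=S+HS^{-1}H$. Writing $D=H-N$, we obtain
$$W_N^*\Lambda W_N=S+DS^{-1}D=\pm2D+(S\mp D)S^{-1}(S\mp D)\succeq\pm2D.\qquad∎$$

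The third lemma is the matrix form of the identity $\mathbb EG^n=1$.

**Lemma 3.3.** Let $P_1,\dots,P_n\succ0$ be independent and integrable, with $g_0$-mean $\Lambda$. Let $W$ be a deterministic matrix with $k$ columns such that $\frac1n\sum_j\mathbb EW^*P_jW=I$. Then
$$\mathbb E\operatorname{tr}(W^*\Lambda W)^n\le k.$$

*Proof.* Put $L=\frac1n\sum_j\log(W^*P_jW)$. Fix $l\le k$ and let $\mu=\lambda_1(L)+\dots+\lambda_l(L)$. By Fact 2.3, $\wedge^l\Lambda$ solves (2.2) for the matrices $\wedge^lP_j$, and
$$\frac1n\sum_j\log\big((\wedge^lW)^*(\wedge^lP_j)(\wedge^lW)\big)=L^{[l]}\preceq\mu.$$
Lemma 3.1, applied with $e^{-\mu/2}\wedge^lW$, gives $\|\wedge^l(W^*\Lambda W)\|\le e^\mu$. In other words,
$$\sum_{i\le l}\log\lambda_i(W^*\Lambda W)\le\sum_{i\le l}\lambda_i(L).$$
Fact 2.4 with $f(x)=e^{nx}$ yields $\operatorname{tr}(W^*\Lambda W)^n\le\operatorname{tr}e^{nL}$. Take expectations and use Fact 2.2. ∎

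We can now prove the main upper bound. It holds in the semidefinite order, so directions of small variance receive smaller bounds.

**Theorem 3.1.** In the setting (1.1), let $\beta,t>0$ and
$$B=\frac{e^{t/n}}{2\beta}\,V+\beta\sinh(t/n)\,I.$$
For every deterministic $d\times k$ matrix $F$ with orthonormal columns, and for each choice of sign,
$$\mathbb E\,\mathcal N\Big(F^*\big[\pm(\widehat M_\beta-M)-B\big]F\Big)\le ke^{-t}.$$
In particular, $-B\prec\widehat M_\beta-M\prec B$ with probability at least $1-2de^{-t}$.

*Proof.* Let $\alpha=\beta e^{-t/n}$, and note that
$$B=\frac{e^{t/n}}{2\beta}(V+\alpha^2+\beta^2)-\alpha. \tag{3.3}$$
Take $N=M\mp\alpha$ and $W_0=W_NF$. Since $\sum_j\mathbb E(Y_j-M)=0$, identity (3.1) gives
$$\Gamma:=\frac1n\sum_j\mathbb E\,W_0^*P_\beta(Y_j)W_0=\beta^{-1}F^*(V+\alpha^2+\beta^2)F.$$
By Lemma 3.3, the matrix $T=\Gamma^{-1/2}W_0^*\Lambda W_0\Gamma^{-1/2}$ satisfies $\mathbb E\operatorname{tr}T^n\le k$. On the other hand, (3.2) and (3.3) give
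$$2F^*\big[\pm(\widehat M_\beta-M)-B\big]F\preceq W_0^*\Lambda W_0-e^{t/n}\Gamma=\Gamma^{1/2}\big(T-e^{t/n}\big)\Gamma^{1/2}.$$
The function $\mathcal N$ is monotone and invariant under congruence. Hence the left-hand side has at most $\mathcal N(T-e^{t/n})\le e^{-t}\operatorname{tr}T^n$ nonnegative eigenvalues. Take expectations. ∎

For $\sigma,t>0$, define
$$r_t=\sigma\sqrt{e^{2t/n}-1},\qquad\beta_t=\frac{\sigma}{\sqrt{1-e^{-2t/n}}}. \tag{3.4}$$

**Corollary 3.1.** Assume that $\|V\|\le\sigma^2$, and let $\widehat M=\widehat M_{\beta_t}$. Then
$$\Pr\big(\|\widehat M-M\|\ge r_t\big)\le2de^{-t}.$$
Moreover:

- the $l$-th largest singular value of $\widehat M-M$ is at least $r_t$ with probability at most $2(d/l)e^{-t}$;
- for each fixed unit vector $v$, $\Pr\big(|\langle v,(\widehat M-M)v\rangle|\ge r_t\big)\le2e^{-t}$.

*Proof.* For $\beta=\beta_t$, both $e^{t/n}\sigma^2/(2\beta)$ and $\beta\sinh(t/n)$ equal $r_t/2$, so $B\preceq r_t$. Apply Theorem 3.1 with $F=I$ and with $F=v$, and use Markov's inequality. ∎

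**Remark 1.**

1. For $t\le n$ we have $r_t=\sigma\sqrt{2t/n}\,(1+O(t/n))$. This is the sub-Gaussian bound with the centered variance and the sharp constant. The corollary remains valid for $t>n$.
2. Independence enters only through Fact 2.2. Applying Lieb's theorem conditionally, the same proof works when $\mathbb E[Y_j\mid Y_1,\dots,Y_{j-1}]=M$ and the conditional variances are bounded by a fixed matrix $V$.
3. The $g_0$-mean minimizes the strongly geodesically convex function $\sum_j\|\log(\Lambda^{-1/2}P_j\Lambda^{-1/2})\|_{\mathrm F}^2$. Riemannian gradient descent converges to it linearly [34], and each step requires $O(n)$ spectral decompositions of order $2d$.

### 3.2. Optimality of the radius and of the dimensional factor

Let $\mathcal P$ be the class of distributions of Hermitian $d\times d$ matrices with $\|\mathbb E(Y-\mathbb EY)^2\|\le\sigma^2$. For i.i.d. samples of size $n$, define
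$$\delta^*(r)=\inf_{\widehat M}\sup_{\mathcal P}\Pr\big(\|\widehat M-\mathbb EY\|\ge r\big),\qquad R^*(\delta)=\inf\{r:\delta^*(r)\le\delta\}.$$
The lower bound places an independent two-point problem, of the kind used for $d=1$ in [8, 29], in each diagonal entry.

**Theorem 3.2.** For every even $n$, every $d$ and every $t>0$,
$$1-\exp\Big(-\frac{de^{-t}}{22\sqrt{1+\min(t,n)}}\Big)\le\delta^*(r_t)\le2de^{-t}.$$
The lower bound holds already for diagonal matrices.

*Proof.* The upper bound is Corollary 3.1. For the lower bound, define $\ell>0$ by $\cosh\ell=e^{t/n}$, so that $r_t=\sigma\sinh\ell$. Draw $\omega$ uniformly from $\{-1,1\}^d$. Given $\omega$, let $Y$ be diagonal with independent entries satisfying
$$\Pr(Y_{ii}=\pm\sigma\cosh\ell)=\frac{e^{\pm\omega_i\ell}}{2\cosh\ell}.$$
The $i$-th entry has mean $\omega_ir_t$ and variance $\sigma^2$. Any estimator with error less than $r_t$ recovers $\omega$ from the signs of its diagonal entries.

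The posterior of $\omega$ is a product measure. Recovery therefore has probability at most $(1-p)^d\le e^{-dp}$, where $p$ is the Bayes error for one coordinate. A sequence of $n$ signs with sum $x$ has probability $2^{-n}e^{-t}e^{\omega_i\ell x}$. Thus
$$p=\tfrac12e^{-t}\,\mathbb Ee^{-\ell|S_n|},$$
where $S_n$ is a sum of $n$ independent symmetric signs. It remains to show that
$$\mathbb Ee^{-\ell|S_n|}\ge\frac1{11\sqrt{1+\min(t,n)}}.$$

For $t>n$, this follows from $\Pr(S_n=0)\ge(2n)^{-1/2}$. For $t\le n$, let $\xi$ be a Cauchy variable with scale $\ell$, so that $\mathbb Ee^{-\ell|S_n|}=\mathbb E\cos^n\xi$. The function $\cos^n$ is nonnegative, and it is at least $1/2$ on $[-n^{-1/2},n^{-1/2}]$. Hence
$$\mathbb Ee^{-\ell|S_n|}\ge\frac1\pi\arctan\frac1{\ell\sqrt n}\ge\frac14\min\Big(1,\frac1{\ell\sqrt n}\Big).$$
Finally, $n\ell^2\le n(e^{2t/n}-1)\le7t$, and $4\sqrt7<11$. ∎

**Corollary 3.2.** Let $n$ be even, $0<\delta\le1/2$, and $m=\min(n,\log(2d/\delta))$. Then
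$$1-\frac{3\log(88\sqrt{1+m})}{m}\ \le\ \frac{R^*(\delta)}{\sigma\sqrt{(2d/\delta)^{2/n}-1}}\ \le\ 1.$$

*Proof.* Put $t=\log(2d/\delta)$. The denominator is $r_t$, which gives the upper bound.

Let $u=\log(88\sqrt{1+m})$. We may assume $u<t$, since otherwise the lower bound is negative. Theorem 3.2 gives $\delta^*(r_{t-u})\ge1-e^{-2\delta}>\delta$, so $R^*(\delta)\ge r_{t-u}$. Also,
$$\frac{r_{t-u}}{r_t}\ge\frac{r_{t-u}^2}{r_t^2}=1-\frac{1-e^{-2u/n}}{1-e^{-2t/n}}\ge1-\frac{2u}{(1-e^{-2})m}\ge1-\frac{3u}{m}.\qquad∎$$

For odd $n$, a lower bound follows from the case $n+1$.

### 3.3. Bounds depending on the effective dimension

The factor $d$ can be replaced by $\bar d=\operatorname{tr}V/\sigma^2$ without changing the estimator or the radius.

**Theorem 3.3.** Assume that $\|V\|\le\sigma^2$. For $t\ge2$,
$$\Pr\big(\|\widehat M_{\beta_t}-M\|>r_t\big)\le5\bar d\,e^{-t}.$$

*Proof.* See Appendix A.

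### 3.4. Bounds for rectangular matrices

Let $Y_j\in\mathbb C^{d_1\times d_2}$ be independent with average mean $M$, and let $A_j=Y_j-M$. Assume that
$$\Big\|\frac1n\sum_j\mathbb EA_jA_j^*\Big\|\le\sigma^2,\qquad\Big\|\frac1n\sum_j\mathbb EA_j^*A_j\Big\|\le\sigma^2.$$
Apply $\widehat M_{\beta_t}$ to the dilations $\begin{pmatrix}0&Y_j\\Y_j^*&0\end{pmatrix}$, and let $\widehat M$ be the upper right block of the result.

**Corollary 3.3.** For $t\ge2$,
$$\Pr\big(\|\widehat M-M\|>r_t\big)\le\min\Big(2(d_1+d_2),\ \frac{10}{n\sigma^2}\sum_j\mathbb E\|A_j\|_{\mathrm F}^2\Big)e^{-t}.$$

*Proof.* The variance matrix of the dilations is block diagonal, with the two blocks displayed above. The norm of a block does not exceed the norm of the whole matrix. Apply Corollary 3.1 and Theorem 3.3. ∎

For i.i.d. random vectors whose covariance has trace at most $\sigma^2$, the Euclidean error exceeds $r_t$ with probability at most $10e^{-t}$, in every dimension.

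### 3.5. Bounds without moment assumptions

We now drop all moment assumptions, and let $M$ be any Hermitian matrix.

**Assumption 1.** The Hermitian matrices $Y_1,\dots,Y_n$ are independent. For some $\rho>0$ and $\gamma\in(0,1/2]$, every $j$ and every unit vector $v$ satisfy
$$\Pr\big(\|(Y_j-M)v\|_2\le\rho\big)\ge\tfrac12+\gamma.$$
Before the estimator is computed, an adversary who sees the sample may replace at most $\varepsilon n$ of the matrices by arbitrary Hermitian matrices, where $0\le\varepsilon<\gamma$.

The good event may depend on $v$, and it is possible that no $Y_j$ is ever close to $M$ in norm. For example, if $Y_j-M=\frac12\rho\sqrt d\,uu^*$ with $u$ uniform on the sphere, the assumption holds with $\gamma=1/4$.

**Theorem 3.4** (median trick for matrices). Under Assumption 1, let $\eta=\gamma-\varepsilon$ and $\kappa=2/\eta$. With probability at least $1-de^{-n\eta^2/2}$,
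$$\|\widetilde M_\beta-M\|\le\kappa\beta\qquad\text{for all }\beta\ge\rho\text{ simultaneously.}$$

*Proof.* Let $Y_j'$ be the observed matrices. For $y\ge0$, set
$$h_\beta(y)=\frac{y+\beta^2}{y+(1+2\kappa)\beta^2}.$$
Take $W=(2\kappa\beta)^{-1/2}W_M$. By (3.1),
$$g_1\big(W^*P_\beta(Y_j')W\big)=2h_\beta\big((Y_j'-M)^2\big)-I.$$
Lemmas 3.1 and 3.2 therefore give the deterministic implication
$$\sum_jh_\beta\big((Y_j'-M)^2\big)\preceq\frac n2\quad\Longrightarrow\quad\|\widetilde M_\beta-M\|\le\kappa\beta. \tag{3.5}$$

Put $Q_j=h_\rho((Y_j-M)^2)$. We have $0\le h_\beta\le h_\rho\le1$ for $\beta\ge\rho$. So the hypothesis of (3.5) holds for all such $\beta$ as soon as
$$\sum_jQ_j\preceq(\tfrac12-\varepsilon)n. \tag{3.6}$$

The function $h_\rho$ is increasing and concave, and $h_\rho(\rho^2)=1/(1+\kappa)\le\eta/2$. By Jensen's inequality, for each unit vector $v$,
$$\mathbb E\langle v,Q_jv\rangle\le\mathbb E\,h_\rho\big(\|(Y_j-M)v\|_2^2\big)\le\tfrac12-\gamma+\tfrac\eta2=:q.$$
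Thus $\mathbb EQ_j\preceq q$, and $\frac12-\varepsilon=q+\eta/2$. For $\theta>0$, convexity and Hoeffding's lemma give
$$\mathbb Ee^{\theta Q_j}\preceq1-q+qe^\theta\le e^{\theta q+\theta^2/8}.$$
By Fact 2.2 and Markov's inequality, (3.6) fails with probability at most $d\exp(-n\theta\eta/2+n\theta^2/8)$. Choose $\theta=2\eta$. ∎

**Remark 2.**

1. The threshold $1/2$ is sharp, since $Y_j$ could equal either of two distant matrices with equal probabilities.
2. The order $\log(d/\delta)$ for the number of copies is sharp for fixed $\kappa$. Indeed, by Chebyshev's inequality, the distributions in Theorem 3.2 with $\sigma=\rho/2$ satisfy Assumption 1 with $\gamma=1/4$.
3. One cannot replace $\|(Y_j-M)v\|_2$ by $|\langle v,(Y_j-M)v\rangle|$. For Gaussian Wigner noise with entries of unit variance, the latter is of order one. The minimax error is that of the sample mean, of order $\sqrt{d/n}$, so order $d$ copies are needed.
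4. For real symmetric matrices it suffices to assume the bound for real $v$, because $\mathbb EQ_j$ is then real.

## 4. Examples

### 4.1. Estimation of the covariance matrix

Let $Z\in\mathbb R^d$ be centered with covariance $\Sigma$, and suppose that $\mathbb E\langle Z,v\rangle^4\le L\langle v,\Sigma v\rangle^2$ for all $v$. Put $\mathrm r=\operatorname{tr}\Sigma/\|\Sigma\|$. For $Y=ZZ^T$, the Cauchy–Schwarz inequality gives
$$\|V\|\le L\,\mathrm r\|\Sigma\|^2,\qquad\operatorname{tr}V\le L\,\mathrm r^2\|\Sigma\|^2.$$
Apply Theorem 3.3 with $\sigma^2=L\,\mathrm r\|\Sigma\|^2$. For every $n$ and every $t\ge2$, with probability at least $1-5\,\mathrm r\,e^{-t}$,
$$\|\widehat M_{\beta_t}-\Sigma\|\le\|\Sigma\|\sqrt{L\,\mathrm r\,(e^{2t/n}-1)}.$$
The estimators of [1, 27] use the kurtosis assumption more fully and have better rates. They are defined through estimates of the variance in all directions, and no efficient algorithm for them is known.

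### 4.2. Aggregation of sketches

Let $A$ be a nonzero real matrix with $d$ columns. Let $S$ be a random sketching matrix with $m$ rows such that, for all $x,y$,
$$\mathbb E\big(\langle Sx,Sy\rangle-\langle x,y\rangle\big)^2\le\frac2m\|x\|_2^2\|y\|_2^2.$$
CountSketch, which has one nonzero entry per column, has this property (see [25]). Put $Y=A^TS^TSA$ and $M=A^TA$. Summing over the columns of $A$ gives, for real unit $v$,
$$\mathbb E\|(Y-M)v\|_2^2\le\frac2m\|A\|_{\mathrm F}^2\|A\|^2.$$
If $m\ge8\zeta^{-2}\|A\|_{\mathrm F}^2/\|A\|^2$, Assumption 1 holds with $\rho=\zeta\|A\|^2$ and $\gamma=1/4$. By Theorem 3.4, $\lceil32\log(d/\delta)\rceil$ independent sketches give error at most $8\zeta\|A\|^2$ with probability at least $1-\delta$.

The number of sketches does not depend on $\zeta$. For comparison, the uncentered bound of [22] calls for order $\zeta^{-2}\log(d/\delta)$ copies, and the condition of [23] can call for order $d\log(d/\delta)$.

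## 5. Adaptation to the unknown scale

Theorem 3.4 holds for all large $\beta$ on a single event. Lepski's method [15] therefore needs neither preliminary bounds on $\rho$ nor a union bound.

Given $\kappa=2/\eta$, define sets of Hermitian matrices, for $l\in\mathbb Z$, by
$$\mathcal B_l=\{N:\|N-\widetilde M_{2^l}\|\le\kappa2^l\},\qquad\mathcal C_l=\bigcap_{i\ge l}\mathcal B_i.$$
The sets $\mathcal C_l$ are compact, convex and nested. By (3.5) with $M$ replaced by $0$, they contain $0$ for all large $l$. Hence the nonempty sets among them have a common point. Let $\widetilde M$ be the common point of smallest Frobenius norm.

**Theorem 5.1.** Under Assumption 1, $\|\widetilde M-M\|\le4\kappa\rho$ with probability at least $1-de^{-n\eta^2/2}$.

*Proof.* Choose $l$ with $\rho\le2^l<2\rho$. On the event of Theorem 3.4 we have $M\in\mathcal C_l$. Then $M$ and $\widetilde M$ both lie in $\mathcal B_l$, whose diameter is at most $4\kappa\rho$. ∎

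This gives a median-of-means estimator for the operator norm.

**Corollary 5.1.** Let $Y_1,\dots,Y_n$ be i.i.d. with mean $M$ and unknown $\sigma^2=\|V\|$. Suppose that at most $n_0$ observations are replaced by an adversary, and that
$$K=\max\big(\lceil128\log(d/\delta)\rceil,\ 8n_0\big)\le n.$$
Compute $\widetilde M$, with $\kappa=16$, from the means of $K$ disjoint blocks of size $\lfloor n/K\rfloor$. With probability at least $1-\delta$,
$$\|\widetilde M-M\|\le182\,\sigma\sqrt{K/n}.$$

*Proof.* We may assume $\sigma>0$. An uncorrupted block mean $\bar Y$ satisfies $\mathbb E\|(\bar Y-M)v\|_2^2\le2K\sigma^2/n$ for each unit $v$. So the block means satisfy Assumption 1 with $\rho=2\sigma\sqrt{2K/n}$, $\gamma=1/4$ and $\varepsilon=1/8$. Apply Theorem 5.1. ∎

## 6. From the matrix variance to the weak variance

Let the observations be i.i.d., and define
$$\sigma^2=\|\mathbb E(Y-M)^2\|,\qquad\sigma_*^2=\sup_{\|v\|_2=1}\mathbb E\langle v,(Y-M)v\rangle^2\le\sigma^2.$$
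For Gaussian matrices, $\sigma_*$ governs the fluctuations of the norm. We obtain the same dependence under heavy tails by changing the representation of the data.

Let $\mathcal S_k$ be the symmetric subspace of $(\mathbb C^d)^{\otimes k}$, which has dimension at most $d^k$. For Hermitian $A$, let $\pi_k(A)$ be the restriction to $\mathcal S_k$ of
$$\frac1k\sum_{i=1}^kI^{\otimes(i-1)}\otimes A\otimes I^{\otimes(k-i)}.$$
The map $\pi_k$ is linear. The eigenvalues of $\pi_k(A)$ are all the averages of $k$ eigenvalues of $A$, with repetition allowed. Hence $\|\pi_k(A)\|=\|A\|$.

**Lemma 6.1.** $\ \|\mathbb E\,\pi_k(Y-M)^2\|\le\sigma_*^2+2\sigma^2/k.$

*Proof.* See Appendix B.

**Theorem 6.1.** There is an estimator $\check M$, depending only on the data and on $\delta\in(0,1)$, such that for $n\ge C\log(2d/\delta)$, with probability at least $1-\delta$,
$$\|\check M-M\|\le C\Bigg(\sigma\sqrt{\frac{\log(2d)}n}+\sigma_*\sqrt{\frac{\log(1/\delta)}n}\Bigg).$$
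Its construction uses only matrices of order at most $2d/\delta$.

*Proof.* Take $k=\lceil\log(1/\delta)/\log(2d)\rceil$. Then
$$\dim\mathcal S_k\le d/\delta,\qquad\frac{\log(2d/\delta)}k\le2\log(2d).$$
Apply Corollary 5.1 with $n_0=0$ to the matrices $\pi_k(Y_j)$, and call the result $\widetilde N$. By Lemma 6.1, with probability at least $1-\delta$,
$$\|\widetilde N-\pi_k(M)\|^2\le C\Big(\sigma_*^2+\frac{\sigma^2}k\Big)\frac{\log(2d/\delta)}n\le C'\,\frac{\sigma^2\log(2d)+\sigma_*^2\log(1/\delta)}n,$$
where $C'$ is another absolute constant. Let $\check M$ minimize $\|\widetilde N-\pi_k(N)\|$ over Hermitian $N$. Since $\pi_k$ is an isometry, $\|\check M-M\|\le2\|\widetilde N-\pi_k(M)\|$. ∎

**Remark 3.** Two questions are not settled here. The sharp radius of Corollary 3.1 uses a known $\sigma$, and we do not know whether it can be attained adaptively, as it is asymptotically for $d=1$ in [14]. Also, the size of the matrices in Theorem 6.1 is polynomial in $1/\delta$, not in $\log(1/\delta)$.

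## Appendix A. Proof of Theorem 3.3

We use the function $\phi(x)=e^x-1-x\ge0$, as in [21]. Let $\beta=\beta_t$, $\alpha=\beta e^{-t/n}$ and $b^2=\alpha^2+\beta^2\le2\beta^2$. Define
$$f(x)=\log\frac{(x+\alpha)^2+\beta^2}{b^2},\qquad L=\sum_jf(Y_j-M),\qquad u=n\log\Big(1+\frac{\sigma^2}{b^2}\Big).$$

Suppose that $\lambda_1(L)\le u+t$. Apply Lemma 3.1 with
$$W=c^{-1/2}W_{M-\alpha},\qquad c=e^{t/n}(b^2+\sigma^2)/\beta.$$
Its hypothesis holds by (3.1), because $\sum_j\log(W^*P_\beta(Y_j)W)=L-(u+t)$. Lemma 3.2 and the calculation in (3.3) then give
$$\widehat M_\beta-M\preceq c/2-\alpha=r_t.$$

It remains to bound the probability that $\lambda_1(L)>u+t$. By Fact 2.2, and by convexity of $x\mapsto(1+x/b^2)^n-1$ on $[0,\sigma^2]$,
$$\mathbb E\operatorname{tr}(e^L-I)\le\operatorname{tr}\big[(I+V/b^2)^n-I\big]\le\bar d\,(e^u-1).$$
Next, $f(0)=0$ and $f''\ge-1/(4\beta^2)$. The linear terms cancel because $\sum_j\mathbb E(Y_j-M)=0$, so
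$$-\mathbb E\operatorname{tr}L\le\frac{n\operatorname{tr}V}{8\beta^2}\le\bar d\,\frac{n\sigma^2}{4b^2}\le\frac{\bar d}4(e^u-1).$$
Thus $\mathbb E\operatorname{tr}\phi(L)\le\frac54\bar d\,e^u$. Since $\phi(x)\ge e^x/2$ for $x\ge2$, Markov's inequality gives
$$\Pr\big(\lambda_1(L)>u+t\big)\le\tfrac52\,\bar d\,e^{-t}.$$
The lower deviation follows in the same way with $-\alpha$ in place of $\alpha$. ∎

## Appendix B. Proof of Lemma 6.1

We evaluate an eigenvector at the point where its associated polynomial is largest, in the spirit of the argmax principle of [12].

Put $A=Y-M$. Let $\psi\in\mathcal S_k$ be an eigenvector of $\mathbb E\pi_k(A)^2$ with the largest eigenvalue $\lambda$. The tensors $z^{\otimes k}$ span $\mathcal S_k$, so the polynomial $p(z)=\langle\psi,z^{\otimes k}\rangle$ is nonzero. Choose a unit vector $z$ maximizing $|p|$, and rescale $\psi$ so that $p(z)=1$.

For each realization of $A$, consider the entire function
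$$f(w)=p(e^{wA}z)=\big\langle\psi,e^{kw\pi_k(A)}z^{\otimes k}\big\rangle.$$
Then $f(0)=1$ and $\mathbb Ef''(0)=k^2\lambda$. Set $a=\langle z,Az\rangle$ and $b=\|Az\|_2^2-a^2$. By maximality and homogeneity, $|f(w)|\le\|e^{wA}z\|_2^k$. Writing $x=\operatorname{Re}w$, we obtain near zero
$$\operatorname{Re}\log f(w)\le\frac k2\log\langle z,e^{2xA}z\rangle=k(ax+bx^2)+O(|x|^3).$$

Expand $\log f(w)=c_1w+c_2w^2/2+O(|w|^3)$. Comparing first-order terms in all complex directions gives $c_1=ka$. Comparing second-order terms along the real axis gives $\operatorname{Re}c_2\le2kb$. Therefore
$$\operatorname{Re}f''(0)=k^2a^2+\operatorname{Re}c_2\le k^2\langle z,Az\rangle^2+2k\|Az\|_2^2.$$
The vector $z$ is deterministic. Taking expectations and dividing by $k^2$ yields $\lambda\le\sigma_*^2+2\sigma^2/k$. ∎
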